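# Van der Pol–Duffing oscillator with nonlinear damping: the complete bifurcation set and sharp bounds on metamorphoses of the amplitude profiles

Claude

*Autonomous unpublished manuscript*

## Abstract

The amplitude profile of the forced Duffing–van der Pol oscillator with an additional cubic damping term is studied. Its bifurcation set was previously computed only when this term is absent. Here it is parametrized rationally for all parameter values, together with the position and the type of every physical singular point.

As the forcing amplitude runs through all positive values, at most five singular points appear, and no profile has more than two isolas. Both bounds are attained. In an explicit parameter region all singular points at positive forcing are self-intersections, and their exact number is found. Without cubic damping, the double singular points, known so far numerically, are obtained in closed form.

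## 1 Introduction

We consider the oscillator

$$\ddot z-\mu(1-z^2)\dot z+\nu\dot z^3+z+\lambda z^3=G\cos\Omega\tau,\qquad \mu,\Omega>0,\quad G\ge0,\quad \lambda,\nu\in\mathbb R .\tag{1}$$

Its amplitude profile, computed by the Krylov–Bogoliubov–Mitropolsky (KBM) method, changes shape at singular points. The parameters for which such a point exists form the *bifurcation set*.

Kyzioł and Okniński studied these points for $\nu=0$ in [1]. In [2] they derived the profile for arbitrary $\nu$ and, for $\nu=0$, expressed the bifurcation set through the discriminant of a quintic. They also located numerically profiles with two self-intersections. The discriminant does not give the type of a singular point, or tell whether its amplitude and frequency are real. Their later papers treat polynomial springs with linear damping [3] and the van der Pol equation [4], whose weakly nonlinear theory is classical [5].

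Singularity theory has been applied to isolated resonance curves (isolas) in [6,7]. The closest work is that of Habib, Cirillo and Kerschen [7]. For a linear spring and quintic damping they classified singular points by the Hessian and found profiles with two isolas. In that model all singular points lie at $\Omega=1$, which is not so for (1). The birth of isolas at zeros of the effective damping is also established in [8].

The present paper treats all $\mu,\lambda,\nu$ and gives four results.

1. A rational parametrization of the physical bifurcation set, with a polynomial that gives the type of each nondegenerate singular point (Theorem 1).
2. The exact number and type of singular points when $\nu=0$, or when $\nu\ge0$ and $\lambda\ge-1/9$. The constant $-1/9$ cannot be lowered (Theorem 2).
3. The sharp bounds of five singular points at positive forcing and two isolas (Theorem 3).
4. All double singular points for $\nu=0$ (Theorem 4).

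Section 2 recalls the amplitude equation and Section 3 contains the theorems. The examples of Section 4 prove sharpness, and Section 5 is a summary. Two technical arguments are placed in the appendices.

## 2 Nonlinear resonances via the KBM method

For steady states $z\approx A\cos(\Omega\tau+\varphi)$ the first KBM approximation gives [2]

$$A^2\Omega^2\left(\mu\left(1-\tfrac14A^2\right)-\tfrac34\nu A^2\Omega^2\right)^2+A^2\left(1+\tfrac34\lambda A^2-\Omega^2\right)^2=G^2 .\tag{2}$$

Put

$$X=\Omega^2,\quad y=\tfrac14A^2,\quad m=\mu^2,\quad \kappa=3\lambda,\quad \rho=3\nu/\mu,\quad g=\tfrac14G^2 .$$

Equation (2) becomes

$$H(X,y):=y\,(mXu^2+v^2)=g,\qquad u=1-y-\rho Xy,\quad v=1+\kappa y-X .\tag{3}$$

The *profile* is the part of this curve in the physical quadrant $X,y>0$. Singular points are always taken in this quadrant. An *isola* is a compact connected component of the profile, possibly a single point.

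## 3 General properties of the amplitude profile

### 3.1 Singular points

For fixed $\mu,\lambda,\nu$, the singular points of all profiles are the critical points of $H$. A nondegenerate saddle is a self-intersection, and a nondegenerate extremum is an isolated point.

Let $W=Xy$, and write $\hat H(W,y)$ for $H$ in these coordinates. Define

$$q=1-y-3\rho Xy,\qquad s=1+3\kappa y+X,\qquad E=qs-4Xy,\qquad F=muq-2v .$$

Differentiation gives

$$\hat H_W=F,\qquad \hat H_y=vs-2mWu=\tfrac12(muE-sF).\tag{4}$$

At a critical point, therefore, $u$ and $v$ either both vanish or are both nonzero.

*Free points* have $u=v=0$, so $G=0$. Since

$$u-\rho yv=n(y):=1-(1+\rho)y-\rho\kappa y^2,\tag{5}$$

they correspond to the roots of $n$ with $y>0$ and $X=1+\kappa y>0$. Simple roots give nondegenerate minima of $H$. Let $n_0\le2$ be the number of free points. From $n(0)=1$ and $n(-1/\kappa)=1+1/\kappa$ we obtain:

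- $n_0=1$, with a simple root, if $\kappa,\rho\ge0$ or if $-1<\kappa<0$;
- $n_0=0$ if $\kappa\le-1$ and $\rho\le0$.

*Forced points* have $uv\ne0$, so $G>0$. By (4) they solve

$$E=F=0,\tag{6}$$

and their Milnor number is their multiplicity as solutions of (6). Note that $q$ and $s$ have the same sign there. Let $N$ be the number of forced points, counted with multiplicity.

### 3.2 Bifurcation set

For $\nu\ne0$ the equation $H_X=0$ is no longer linear in $X$, so the elimination used in [2] does not carry over. We use instead the ratios

$$p=q/u,\qquad V=v/X,\qquad S=s/X,$$

and the abbreviations

$$J=4+3V-S,\qquad K=6-2p+pS,\qquad j=V+2-S .$$

**Theorem 1.** *The formulas*

$$X=\frac2J,\qquad y=\frac{pS}{K},\qquad m=\frac{VK^2}{4pJ},\qquad \kappa=-\frac{jK}{pSJ},\qquad \rho=\frac{(1-p)J}{pS},\qquad g=\frac{4SV(2+pV)}{KJ^2}\tag{7}$$

*define a bijection from the domain $\{J>0,\ pV>0,\ pSK>0\}$ onto the set of all pairs (parameters, forced point). In particular, the last four formulas parametrize the whole bifurcation set for $G>0$.*

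*The point is a self-intersection if $D<0$, a nondegenerate isolated point if $D>0$, and degenerate if $D=0$, where*

$$D=-p\left[2V(S^2-2S+4)+3S^2-8S+16\right]+(1-p)\left[4(3+p)Vj-pV^2-3(S-V)^2\right].\tag{8}$$

*The Hessian of $H$ at a forced point is never the zero matrix.*

*Proof.* The definitions give the identities

$$s-3v=4X-2,\qquad s-v=2X+2\kappa y,\qquad u-q=2\rho Xy,\qquad 3u-q=2-2y .$$

The first two yield $X=2/J$ and $\kappa y=-j/J$. The equation $E=0$ reads $y=puS/4$, so the fourth identity gives $u=4/K$. The third then gives $\rho$, and $F=0$ reads $mu^2=2VX/p$. This proves (7). The three inequalities express $X>0$, $m>0$ and $y>0$.

Conversely, substituting (7) gives $u=4/K$, $q=4p/K$, $v=2V/J$ and $s=2S/J$. These satisfy (6) and return the original $(p,V,S)$.

The Hessian is congruent to

$$M=\frac1{2WX}\begin{pmatrix}W^2\hat H_{WW}&Wy\hat H_{Wy}\\ Wy\hat H_{Wy}&y^2\hat H_{yy}\end{pmatrix}.$$

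With $w=\rho W$ and $k=\kappa y$, differentiating (4) gives

$$XM_{11}=X+mw(w-2u),\qquad XM_{12}=my(w-u)-k-X,\qquad XM_{22}=my^2+\frac{(k+X)^2+2kv}{X}.$$

Insert $w/u=(1-p)/2$, $y/u=pS/4$, $mu^2/X=2V/p$ and $k/X=-j/2$. With $d=(S-V)/2$ we get

$$M_{11}=1-\frac{V(1-p)(3+p)}{2p},\qquad M_{12}=-d-\frac{VS(1+p)}4,\qquad M_{22}=d^2-Vj+\frac{pVS^2}8 .$$

Expansion gives $\det M=VD/(8p)$, which has the sign of $D$.

For $p>0$, and hence $V>0$, put $\eta=S(1+p)/4$. Then

$$M_{22}-M_{12}^2=-V\left[\tfrac18(2+p)S^2-S+2+V(1-\eta+\eta^2)\right]<0,\tag{9}$$

so $M\neq0$.

For $p<0$, suppose $M_{11}=M_{12}=0$. Then $-3<p<0$ and $S=2p/(3-p)\in(-1,0)$, and

$$M_{22}=\tfrac14V(S-2)\big(V(S+2)+4\big).$$

The condition $J>0$ gives $-5/3<V<0$, so $M_{22}\ne0$. ∎

The case $\nu=0$ is the slice $p=1$. It is exactly the physical part, with $G>0$, of the discriminant surface of [2].

### 3.3 Self-intersections

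Put

$$\iota=\begin{cases}1&\text{if }\lambda<0\text{ and }\mu^2(1+9\lambda)^2<108\lambda^2,\\ 0&\text{otherwise.}\end{cases}$$

The second inequality is $m(1+3\kappa)^2<12\kappa^2$.

**Lemma 1.** *Assume that all critical points are nondegenerate, and that $\kappa\ne0$ or $\rho\ge0$. If $\kappa<0$, assume also $\kappa\ne-1$ and $m(1+3\kappa)^2\ne12\kappa^2$. If exactly $e$ forced points are extrema, then*

$$N=n_0+2e+\iota .\tag{10}$$

*Proof.* Write $H=h_1y+2h_2y^2+h_3y^3$, where

$$h_1=(1-X)^2+mX,\quad h_2=\kappa(1-X)-mX(1+\rho X),\quad h_3=\kappa^2+mX(1+\rho X)^2 .$$

Take a rectangle $[0,X_1]\times[y_0,y_1]$ containing the finitely many critical points. We can arrange that $H_y>0$ on three of its sides:

- on the right, because $4h_2^2<3h_1h_3$ for large $X$;
- at the bottom, because $h_1>0$;
- at the top, because $h_3\ge\kappa^2>0$, or, when $\kappa=0\le\rho$, because $H_y=(1-X)^2+mXu(3u-2)>0$ for $y>1$.

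On the left side,

$$H_y=(1+\kappa y)(1+3\kappa y),\qquad H_X=y\left[m(1-y)^2-2(1+\kappa y)\right].$$

If $\kappa\ge0$, the winding number of $\nabla H$ is therefore zero.

If $\kappa<0$, descend the left side. The gradient enters the lower half-plane at $y=-1/\kappa$, where $H_X>0$. It leaves at $y=-1/(3\kappa)$, where $H_X$ has the sign of $m(1+3\kappa)^2-12\kappa^2$.

In all cases the winding number is $-\iota$. It equals the number of extrema minus the number of saddles, so there are $n_0+e+\iota$ saddles. ∎

**Theorem 2.** *Let $\nu=0$, or let $\nu\ge0$ and $\lambda\ge-1/9$. Then every forced point is a self-intersection, and*

$$N=\begin{cases}1+\iota,&\lambda>-1/3,\\ \iota,&\lambda\le-1/3 .\end{cases}$$

*If $\lambda,\nu\ge0$, there is a single singular value $G_*>0$. The profile consists of a main branch and one isola for $0<G<G_*$, and of a single arc for $G>G_*$.*

*Proof.* If $\rho=0$, then $p=1$ and $V>0$, so $D<0$. Now let $\rho>0$ and $\kappa\ge-1/3$.

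*Case $q>0$.* Here $u>q$, so $0<p<1$ and $V,S,K>0$. If $j\le0$, then $D<0$ by (8), so let $j>0$. Since $J=3j+2S-2$, the condition $\kappa\ge-1/3$ is equivalent to

$$3(3-p)j\le pS(S-1).$$

Using $(1-p)(3+p)\le3-p$, we obtain

$$4(1-p)(3+p)Vj\le\tfrac43\,pVS(S-1)<2pV(S^2-2S+4).$$

Hence $D<0$.

*Case $q<0$.* Here $s<0$, which forces $y>1$ and $u<0$. Thus $p>1$, $V>0$, $S<0$ and $j>V-S>V$. The second bracket in (8) exceeds

$$12V(V-S)-3(V-S)^2=9V^2-6VS-3S^2>-3S^2 .$$

Hence $D<-p(3S^2-8S+16)+3(p-1)S^2<0$.

So $e=0$, and (10) gives the value of $N$. The two borderline cases excluded from Lemma 1 are settled in Appendix B.

Finally, let $\kappa,\rho\ge0$. Then

$$\hat H_{yy}=2mW+4\kappa+6\kappa^2y+2W^2/y^3>0,$$

and $\hat H\to\infty$ as $y\to0$ or $y\to\infty$. Thus $h(W)=\min_y\hat H$ is smooth, and its critical points are the free point and the single forced point.

Taking $y=W$ shows that $h\to0$ as $W\to0$. Also $h\to\infty$ as $W\to\infty$. Indeed, if $mWu^2$ stays bounded, then $y$ stays bounded and $yv^2\to\infty$.

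Hence $h$ rises to a value $g_*=G_*^2/4$, falls to zero, and then rises without bound. The profile has two points over each $W$ with $h(W)<g$, and one point where $h(W)=g$. This gives the stated shapes. ∎

### 3.4 Number of singular points and of isolas

**Theorem 3.** *For all $\mu>0$ and all real $\lambda,\nu$:*

*(a) $N\le5$, so at most five positive values of $G$ give a singular profile;*

*(b) every profile has at most two isolas.*

*Both bounds are attained.*

For $\nu=0$, part (a) follows from Theorem 2. Otherwise it is the first statement of the next lemma, which is proved in Appendix A.

**Lemma 2.** *If $\rho\ne0$, then $N\le5$. If $\rho<0$ and $-1<\kappa<0$, then $N\le4$.*

For part (b) we need one more fact.

**Lemma 3.** *If $\kappa\rho<0$ and $n_0\ge1$, no forced point is a local minimum of $H$.*

*Proof.* The product of the roots $y_1,y_2$ of $n$ is $-1/(\rho\kappa)>0$, so both roots are positive. Consider a forced point.

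*Case $\rho q>0$.* If $\rho<0$, then $\kappa>0$ and $s>0$, so $q>0$, a contradiction. Thus $\rho,q>0$, which gives $0<p<1$ and $M_{11}<1$. If $M$ were positive semidefinite, we would have $M_{12}^2\le M_{11}M_{22}\le M_{22}$. This contradicts (9).

*Case $\rho q<0$.* Let $\gamma=v/u=mq/2$, evaluated at the point. Restrict $H$ to the curve $v=\gamma u$ and put $\xi=1-\gamma\rho y>1$. On this curve

$$X=\frac{1-\gamma+(\kappa+\gamma)y}{\xi},\qquad u=\frac{n(y)}{\xi},\qquad H=\frac{y\,n(y)^2\,\ell(y)}{\xi^3},$$

where $\ell=\xi(mX+\gamma^2)$ is a polynomial of degree at most one.

Let $\theta_0,\theta_1,\theta_2,\theta_3$ be the logarithmic derivatives of $y$, $y-y_1$, $y-y_2$, $\ell$ with respect to $\log\xi$. Each factor is affine in $\xi$, so $d\theta_i/d\log\xi=\theta_i-\theta_i^2$. At the critical point,

$$\theta_0+2\theta_1+2\theta_2+\theta_3=3,\qquad \frac{d^2\log H}{d(\log\xi)^2}=3-\left(\theta_0^2+2\theta_1^2+2\theta_2^2+\theta_3^2\right).$$

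Here $\theta_0=\xi/(\xi-1)>1$. For $i=1,2$ we have $\theta_i=\xi/(\xi-\xi_i)$ with $\xi_i>0$, so $\theta_i$ is either negative or greater than one.

If $\theta_1>1$ or $\theta_2>1$, the sum of squares exceeds $3$. If both are negative, then $\theta_0+\theta_3>3$, so $\theta_0^2+\theta_3^2>9/2$. In both cases the second derivative is negative. ∎

*Proof of Theorem 3(b).* For $G=0$ the claim is $n_0\le2$, so let $G>0$.

Enclose each isola in a closed topological disc whose boundary runs close to it and misses the profile. On that boundary $H-g$ has constant sign. Any line through a point of the isola therefore carries at least two zeros of $H-g$ in the disc, counted with multiplicity.

No isola surrounds another, since a line $X=\mathrm{const}$ would then carry four zeros of a nonzero polynomial of degree at most three. So the discs can be chosen disjoint.

The boundary signs all agree. Otherwise a line in the $(W,y)$ plane through two isolas with opposite signs would carry $2+2+1$ zeros of the quartic

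$$y(\hat H-g)=mWyu^2+(y+\kappa y^2-W)^2-gy .$$

Suppose there are three isolas. Then there are three disjoint discs on each of which the minimum of $H$ is attained only in the interior, or three such discs for the maximum. This property persists under small changes of $(m,\kappa,\rho)$.

By Theorem 1, the parameters admitting a degenerate forced point form a null set, namely the image of the surface $D=0$. We may therefore assume that $\kappa\rho\ne0$ and that Lemma 1 applies.

Lemma 2 and (10) give $e\le2$. This excludes three maxima, and it excludes three minima when $n_0=0$. For $n_0\ge1$ there are three cases.

- If $\kappa,\rho>0$, then $n_0=1$, and $e=0$ by Theorem 2.
- If $\kappa,\rho<0$, then $n_0=1$ and $\kappa>-1$. Lemma 2 gives $1+2e\le4$, so $e\le1$.
- If $\kappa\rho<0$, Lemma 3 shows that only the free points are minima.

In each case there are at most two minima, a contradiction. Sharpness of (a) and (b) is proved in Section 4. ∎

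### 3.5 Double singular points

Define

$$R(t)=12-11t+t^2+3t^3-t^4,\qquad P(t)=(1+t)(2-t)(2-2t+t^2).$$

We have $R\ge4$ on $[-1,1]$, and $-11\le R'<0$ on $[0,1]$.

**Theorem 4.** *For $\nu=0$, a profile has two singular points if and only if, for some $0<t<1$,*

$$\mu^2=\frac{4(1-t)(1+t)^2(2-t)^2}{t\,R(t)},\qquad \lambda=-\frac{P(t)}{3R(t)},\qquad G=\frac{8(2-t)}{R(t)}\sqrt{\frac{1-t}{1+t}} .\tag{11}$$

*Both points are self-intersections. For each $\mu>0$ there is exactly one such pair $(\lambda,G)$, and $-1/6<\lambda<-1/9$.*

*Proof.* For $\rho=0$ there is at most one free point, so both points must be forced. Completing the square gives $H=y(X-X_*(y))^2+\phi(y)$, where

$$X_*=1+\kappa y-\tfrac m2(1-y)^2,\qquad \phi=my(1-y)^2\left[1+\kappa y-\tfrac m4(1-y)^2\right].$$

By Theorem 2, forced points correspond to local maxima of $\phi$. If two of them lie on one profile, then

$$g-\phi=\tfrac14m^2(y-c)\,Q(y)^2,\qquad Q=y^2-\sigma y+Q_0 .\tag{12}$$

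Put $t=-Q(1)/Q_0$. From $\phi(0)=\phi(1)=0$ and $g>0$ we get $0<|t|<1$ and $c=-t^2/(1-t^2)$. The condition $\phi'(1)=0$ reads $Q(1)+2(1-c)Q'(1)=0$. Since $Q'(1)=1+Q(1)-Q_0$, it gives

$$Q_0=\frac2{(1+t)^2(2-t)},\qquad \sigma=1+\frac2{(1+t)(2-t)} .$$

Comparing the coefficients of $y^4$, $y$ and $1$ in (12) gives

$$\frac{4\kappa}m=c+2\sigma-4,\qquad \frac4m=1-Q_0^2-2c\sigma Q_0,\qquad G^2=-m^2cQ_0^2 .$$

These simplify to (11), and $m>0$ forces $t>0$.

Conversely, let $0<t<1$. The quintic $(y-c)Q^2+cQ_0^2$ is divisible by $y(y-1)^2$. Its quotient is determined by the coefficients of $y^4$ and $y$, so (12) holds. Since $Q(0)>0>Q(1)$, the roots of $Q$ are two distinct local maxima of $\phi$. A quintic has no more than two.

It remains to show that both points are physical. By Theorem 2 it suffices to check that $-1<\kappa<0$ and $\iota=1$. We have

$$R-2P=(1-t)(4-3t+2t^2-t^3)>0,\qquad 3P-R=tZ,$$

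where $Z=5-7t+6t^2-2t^3\in(2,5)$. Thus $-1/2<\kappa<-1/3$. Moreover,

$$\frac{m(1+3\kappa)^2}{12\kappa^2}=\frac{t(1-t)Z^2}{3R\,(2-2t+t^2)^2}\le\frac{25}{48}<1 .$$

Finally,

$$-\frac{d\log m}{dt}=\frac1{t(1-t)}+\frac{R'}R-\frac{2(1-2t)}{(1+t)(2-t)}\ge4-\frac{11}4-1>0 .$$

So $m$ decreases strictly from $\infty$ to $0$ on $(0,1)$. ∎

## 4 Examples

**Two isolas.** For $\lambda=1/27$ and $\nu=-\mu/6$ we have $n=(y-3)(y-6)/18$. Both roots give nondegenerate free points. Hence the profile has two isolas for all small $G>0$.

**Five singular points.** Put $\kappa=-1/\varepsilon$, $\rho=25/(18\varepsilon)$ and $y=\varepsilon x$. At $\varepsilon=0$ the system (6) becomes $qs=0$, $muq=2v$, where

$$u=1-\tfrac{25}{18}Xx,\quad q=1-\tfrac{25}{6}Xx,\quad v=1-x-X,\quad s=1-3x+X .$$

On $q=0$ there are two simple solutions, $(X,x)=(3/5,2/5)$ and $(2/5,3/5)$. On $s=0$ we have $X=3x-1$, and the remaining equation is the quartic

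$$\psi(x)=m(1-w)(1-3w)-4(1-2x)=0,\qquad w=\tfrac{25}{18}x(3x-1).$$

For $175/132<m<4/3$, the signs of $\psi$ at $-\infty,\ \frac13,\ \frac9{25},\ \frac12,\ +\infty$ are $+,-,+,-,+$. So $\psi$ has four simple roots, and three of them have $X>0$. At these roots $uq\ne0$, since $\psi(1/2)\ne0$.

These five solutions are transversal. They persist for small $\varepsilon>0$, so $N=5$.

Their values of $G$ can be made distinct. At a nondegenerate forced point,

$$\partial g/\partial m=Wu^2,\qquad \partial g/\partial\rho=-2mW^2u .$$

These two numbers determine $W$ and $u$, and hence the point. Distinct points thus have critical values with distinct gradients, and a small change of parameters separates them.

**A cusp.** In the same family, decrease $m$. The two roots of $\psi$ in $(1/3,1/2)$ cannot reach the endpoints, and they are absent for small $m$. So they merge at some $m>0$.

The resulting root is exactly double, because there is always one root on each side of the interval. Also $\partial\psi/\partial m=uq\ne0$ there. This fold persists for small $\varepsilon>0$ and gives a forced point of Milnor number two, that is, an ordinary cusp.

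**Sharpness of Theorem 2.** In (7), take $p=1/2$ and $S>0$, and let $V\to\infty$. Then $\rho>0$ and

$$D\sim\tfrac{21}4V^2,\qquad \kappa\to-\tfrac13\left(1+\tfrac{10}S\right),$$

locally uniformly in $S$. By the intermediate value theorem, for every $\lambda<-1/9$ there are $\mu,\nu>0$ giving an isolated point with $G>0$. Here $M_{11}<0$, so an isola shrinks to a point and disappears as $G$ increases.

The condition $\nu\ge0$ is also needed. The choice $(p,V,S)=(19,2,4)$ gives $D=64$, $M_{11}>0$ and

$$\lambda=0,\qquad \mu^2=\tfrac{484}{57},\qquad \nu=-\tfrac9{19}\mu,\qquad G^2=\tfrac{320}{99} .$$

An isola is born at this positive forcing, at $\Omega^2=1/3$ and $A^2=76/11$.

**Double singular points.** Substitution in (11) reproduces the two numerical examples of [2]:

| $t$ | $\mu$ | $\lambda$ | $G$ |
|---|---|---|---|
| 0.16594 | 3.00 | −0.1183 | 1.215 |
| 0.78868 | 1.00 | −0.1500 | 0.662 |

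## 5 Summary and discussion

The bifurcation set of the profile (2) has been determined for arbitrary cubic damping. It consists of the free points given by (5) at $G=0$ and of the rational hypersurface (7).

Cubic damping changes the possible metamorphoses. For $\nu=0$ there are at most two forced points, and they are self-intersections. For $\nu\ne0$ there can be five, and isolated points and cusps occur at positive forcing. The number of isolas never exceeds two.

By Theorems 1 and 3, every forced point has corank at most one and Milnor number at most five. It is therefore of type $A_k$ with $k\le5$ [9]. The largest $k$ that occurs is not determined here.

All statements concern the KBM profile (2), for which they hold without any smallness assumption. The stability of the branches, and the accuracy of (2) as an approximation to (1), are not addressed.

## Appendix A. Proof of Lemma 2

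Put $B_1=1+\rho X$ and $B_3=1+3\rho X$. Then $-E=e_2y^2+e_1y+e_0$ and $F=f_2y^2+f_1y+f_0$, where

$$e_2=3\kappa B_3,\qquad e_1=(1+X)B_3+4X-3\kappa,\qquad e_0=-1-X,$$

$$f_2=mB_1B_3,\qquad f_1=-m(B_1+B_3)-2\kappa,\qquad f_0=m-2+2X .$$

The resultant of these quadratics is $B_3\Sigma$, with

$$\Sigma=B_3\left(3\kappa f_0-mB_1e_0\right)^2+(mB_1e_1-3\kappa f_1)(e_1f_0-e_0f_1).$$

Its leading terms are

$$\Sigma=18m\rho^3X^6+6m\rho^2(13+3\rho)X^5+\cdots .\tag{13}$$

We use a standard property of resultants [10]. If $E(X_0,\cdot)\not\equiv0$, the order of the resultant at $X_0$ is the total intersection multiplicity of $E=0$ and $F=0$ over $X_0$, including $y=\infty$. Here $E(X_0,\cdot)\equiv0$ only when $X_0=-1$, $\kappa=-4/3$ and $\rho=1/3$.

**The case $\rho>0$.** By (13), the six roots of $\Sigma$ have the negative sum $-1-13/(3\rho)$. At most five of them are positive, so $N\le5$.

**The case $\rho<0$.** The factor $B_3$ accounts for an intersection at $y=\infty$. Hence (6) has at most six finite solutions, counted with multiplicity. It suffices to find unphysical solutions of two kinds:

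- (i) one with $q<0$, when $\kappa<0$;
- (ii) one with $q>0$, when $\kappa>-1$.

For $y<0$, use $q$ as a coordinate in place of $X$. Then

$$X=\frac{1-y-q}{3\rho y},\qquad u=\frac{q+2-2y}3,$$

and $E=0$ becomes

$$q^2-\left[1+3(1+\rho)y+9\rho\kappa y^2\right]q+4y(1-y)=0 .$$

The product of the roots is negative, so there are two continuous branches $q_-(y)<0<q_+(y)$.

(i) Follow $q_-$. As $y\to0^-$, we have $q_-\to0$ and $X\to+\infty$, so $F\to+\infty$. As $y\to-\infty$, we have $q_-\to-4/(9\rho\kappa)$ and $X$ stays bounded. Both $muq$ and $-2v$ tend to $-\infty$. Hence $F$ vanishes on this branch.

(ii) Follow $q_+$. As $y\to0^-$, we have $q_+=1+(3\rho-1)y+O(y^2)$, so $X\to-1$ and $F\to m-4$.

As $y\to-\infty$, we have $F\to+\infty$. Indeed, for $\kappa>0$ the coordinate $X$ stays bounded, $muq>0$ and $v\to-\infty$. For $\kappa\le0$, the root $q_+$ grows at least linearly and $muq$ dominates $v=O(|y|)$.

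This gives a solution when $m<4$. When $m=4$, the point $(X,y)=(-1,0)$ is a solution.

When $m>4$, take $X<-1$. Then $E(X,0)<0<E(X,1/B_3)$, so there is a unique, continuous root $y(X)\in(0,1/B_3)$. Along it $0<u,q<1$, so $F\to-\infty$ as $X\to-\infty$.

As $X\to-1$, we have $y\to0$, because $E(-1,y)=y(3\kappa q+4)$ and $\kappa>-1$. Thus $F\to m-4>0$, and $F$ vanishes on this arc. ∎

## Appendix B. Borderline cases of Theorem 2

Let $\kappa<0$, and move the left side of the rectangle in Lemma 1 to a small $X>0$. The winding number is still $-\iota$, provided that $H_X>0$ on each branch of $H_y=0$ issuing from a critical point on the axis $X=0$. We check this in both cases.

*Case $m(1+3\kappa)^2=12\kappa^2$.* At $(0,-1/(3\kappa))$ we have $H_{yy}=2\kappa<0$. Also $H_{XX}=2y(1-2m\rho yu)>0$, since either $\rho=0$, or $\rho>0$ and $y>1$. Along the branch,

$$\frac{dH_X}{dX}=H_{XX}-\frac{H_{Xy}^2}{H_{yy}}>0 .$$

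*Case $\kappa=-1$, $\rho=0$.* Here $v=u-X$ and $H_y=v^2+mXu^2-2y(v+mXu)$. On the branch through $(0,1)$,

$$u=X+O(X^2),\qquad v=-mX^2+O(X^3).$$

Hence $H_X=y(mu^2-2v)=3mX^2+O(X^3)>0$. ∎
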